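\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\fk}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Small representations of real Spin groups]{Small genuine representations of real Spin groups:\\ a short proof of the Barbasch--Tsai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

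\begin{abstract}
Barbasch and Tsai classified the genuine unipotent representations of $\widetilde{Spin}(a,b)$, $a+b=2n$, attached to the orbit $[3\,2^{2k}\,1^{2n-4k-3}]$, and identified their $K$-spectra with regular sections on real forms of this orbit. We give a short proof that treats all real forms at once. Like the original, it starts from the Loke--Savin modules of $\so(2n+1)$. The sections are computed by the Borel--Weil theorem on an orbit of this larger algebra. Completeness is reduced, by classical invariant theory, to the subquotient theorem in real rank one.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_0$ be a connected semisimple Lie group with finite center. Write $\fk g=\fk k+\fk s$ for its complexified Cartan decomposition and $K$ for the complexification of a maximal compact subgroup. For a nilpotent orbit $\cO=K\cdot e\subset\fk s$, let $C_K(e)$ be the centralizer and $A_K(\cO)$ its component group. A character $\psi$ of $C_K(e)$ gives a $K$-module of regular sections
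\[
R(\cO,\psi)=\{f\in\C[K] : f(gx)=\psi(x)f(g)\text{ for } x\in C_K(e)\}.
\]

\begin{definition}
Following \cite{BT}, an irreducible $(\fk g,K)$-module is \emph{unipotent} for $(\cO,\lambda)$ if it is unitary, its annihilator is the unique maximal ideal with infinitesimal character $\lambda$, and $\overline\cO$ is a component of its associated variety.
\end{definition}

When the boundary of $\cO$ is small, the orbit method predicts that such a module restricts to $K$ as a space of sections on $\cO$; see \cite{V}. Barbasch and Tsai proved this for the nonlinear double cover of $Spin(a,b)$ and the following data:
\begin{gather*}
a+b=2n,\qquad K=Spin(a,\C)\times Spin(b,\C),\qquad m=k+1,\qquad 2\le m\le n/2,\\
\cO_c=[3\,2^{2k}\,1^{2n-4k-3}],\qquad
\lambda=(n-m-1,\dots,1,0;\ m-\tfrac12,\dots,\tfrac32,\tfrac12).
\end{gather*}
Let $J\subset U(\fk g)$ be the maximal ideal with infinitesimal character $\lambda$. The following statement combines \cite[Theorem 4.1]{BT} with the matching of sections in \cite[\S4]{BT} and the completeness theorem of \cite[\S6]{BT}.

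\begin{theorem}\label{main}
Let $\Pi$ be the set of isomorphism classes of irreducible genuine $(\fk g,K)$-modules annihilated by $J$.
\begin{enumerate}
\item The members of $\Pi$ are multiplicity free under $K$. Taking the set of $K$-types is a bijection from $\Pi$ onto the set of spectra in Definition~\ref{spectra}.
\item Each $X\in\Pi$ is unitary. Its associated variety is the closure of the real form $\cO$ of $\cO_c$ assigned to its spectrum in \S\ref{orbits}. Thus $X$ is unipotent.
\item The modules attached to such an $\cO$ correspond bijectively to the characters $\psi$ of $C_K(e)$ with differential \eqref{dpsi}, in such a way that $X|_K\cong R(\cO,\psi)$. Their number is $|A_K(\cO)|$.
\item $\Pi$ is empty unless $\min(a,b)\in\{2m-1,2m,2m+1\}$. In those cases it has $16$, $6$, $4$, $2$ or $1$ elements, as listed in \S\ref{orbits}.
\end{enumerate}
\end{theorem}

The paper is organized as follows. Section 2 describes the orbits and spectra. Section 3 computes $R(\cO,\psi)$ by viewing $\cO$, or a double cover of it, as a large open subset of an orbit for $\so(2n+1)$. Section 4 restricts the modules of Loke and Savin \cite{LS} to $\fk g$ and matches the summands with these sections. Section 5 shows that a member of $\Pi$ is determined by any one of its $K$-types, and that this $K$-type is already on the list.

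The existence of the modules of \cite{LS} is the starting point of \cite{BT} as well. Our other inputs are standard general theorems, recalled where they are used. We do not need the BGG resolutions, the Clifford algebra calculations, the coherent continuation count or the cohomological induction of \cite{BT}. The splitting $\pi=\pi^e+\pi^o$, which is stated there as a conjecture and checked by derived functors, comes out of the same argument as the other splittings.

Coherent continuation remains the method of counting in the recent paper \cite{Ts2}. Much more general theorems are now known. Losev and Yu \cite{LY} classify Harish-Chandra modules over quantizations of nilpotent orbits by twisted local systems. Davis and Mason-Brown \cite{DM} obtain unitarity and $K$-types from mixed Hodge modules. Neither theory is used here.

Several ingredients are borrowed. Restriction from the odd Spin groups is the method of \cite{BT} and \cite{Ts1}. Correspondences of infinitesimal characters as in Lemma~\ref{seesaw}(a) appear in \cite{LS} and \cite{LMT}. Identifying a small representation through $U(\fk g)^K$ and a see-saw pair is a known device; see \cite{Ma}. Rank one subalgebras are used in \cite{LMT} to characterize a theta lift whose $K$-types are given in advance. The covering in Section 3 is in the spirit of the shared orbits of Brylinski and Kostant \cite{BK}. The main step that we have not seen elsewhere is Proposition~\ref{complete}, which extends an unknown $K$-type to a Loke--Savin type and makes a separate count unnecessary.

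\section{Preliminaries}

\subsection{Notation}
A highest weight of $Spin(d)$ has $\lfloor d/2\rfloor$ coordinates, all in $\Z$ or all in $\Z+\frac12$, and $\rho_i=d/2-i$. We denote a representation by its highest weight. The restriction of $\alpha$ to $Spin(d-1)$ is multiplicity free. It contains $\mu$ exactly when $\alpha_i-\mu_j\in\Z$ and
\[
\alpha_1\ge\mu_1\ge\alpha_2\ge\mu_2\ge\cdots,
\]
where the last term is replaced by its absolute value. A $K$-type $(\mu\mid\nu)$ is \emph{genuine} if $\mu_i-\nu_j\notin\Z$.

Write $\fk g=\so(V)=\Lambda^2V$, where $V=V^+\oplus V^-$ has summands of dimensions $a$ and $b$. Adjoin an orthogonal unit vector $e_0$, and put $V'=V\oplus\C e_0$ and $\fk g'=\so(V')$. Let $\sigma$ be the reflection in $e_0$; its fixed subalgebra in $\fk g'$ is $\fk g$.

An \emph{ordering} is one of the two choices $(V_1,V_2)=(V^\pm,V^\mp)$. Given an ordering, put
\begin{gather*}
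V_1'=V_1\oplus\C e_0,\qquad p=\dim V_1',\qquad q=\dim V_2,\qquad c=(p-q)/2\in\Z+\tfrac12,\\
K'=Spin(V_1')\times Spin(V_2)\supset K,\qquad \fk s'=V_1'\wedge V_2.
\end{gather*}
The weight belonging to $V_1$ or $V_1'$ is always written first.

\subsection{Nilpotent orbits and spectra}\label{orbits}

\begin{definition}\label{spectra}
An ordering is \emph{allowed} if $\min(p,q)\in\{2m,2m+1\}$. For an allowed ordering, consider the genuine $K$-types $(\mu\mid\nu)$ such that $\mu_i=\nu_i=0$ for $i>m$, $\mu$ is integral if $p>2m+1$, and
\begin{equation}\label{interlace}
\nu_1-c\ge\mu_1\ge\nu_2-c\ge\dots\ge\mu_{m-1}\ge|\nu_m|-c\ge|\mu_m|.
\end{equation}
The last inequality is omitted if $p=2m$. Sort these $K$-types according to
\begin{enumerate}
\item[(i)] whether $\mu$ is integral;
\item[(ii)] the sign of $\nu_m$, if $q=2m$;
\item[(iii)] the parity of $\sum_{i\le m}(|\nu_i|-c-\mu_i)$, if $p>2m$.
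\end{enumerate}
Each resulting class is called a \emph{spectrum}.
\end{definition}

Both possibilities in (i) occur exactly when $\{p,q\}=\{2m,2m+1\}$. Spectra from different orderings are disjoint, since \eqref{interlace} gives $\nu_1+\frac12\dim V_2>\mu_1+\frac12\dim V_1$.

To a spectrum we assign the real form $\cO=K\cdot e$ of $\cO_c$ whose Jordan block of size $3$ begins and ends in $V_2$. If $q=2m$ there are two such orbits, $I$ and $II$, one for each sign in (ii); they are specified in Section 3. The characters in Theorem~\ref{main} are those with
\begin{equation}\label{dpsi}
d\psi(T)=c\,\tr(T|_{eV_1}).
\end{equation}

Here is the resulting list for $a\ge b$, with $r=n-2m$ and the case numbers of \cite{BT}. The column $N$ gives the number of spectra for each orbit. Cases 3, 6, 8 arise from Cases 2, 5, 7 by interchanging $V^+$ and $V^-$.
\[
\begin{array}{c|l|c|c|l|c|c}
\text{Case}&(a,b)&V_1&c&\cO&N&\text{total}\\ \hline
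1&(2m,2m)&V^+&\frac12&[3^-2^{2k}1^+]_{I,II}&4&16\\
 &&V^-&\frac12&[3^+2^{2k}1^-]_{I,II}&4&\\ \hline
2&(2m+2r,2m),\ r\ge1&V^+&r+\frac12&[3^-2^{2k}1^{+,2r+1}]_{I,II}&2&6\\
 &&V^-&\frac12-r&[3^+2^{2k}1^-1^{+,2r}]&2&\\ \hline
4&(2m+1,2m+1)&V^+&\frac12&[3^-2^{2k}1^-1^{+,2}]&2&4\\
 &&V^-&\frac12&[3^+2^{2k}1^+1^{-,2}]&2&\\ \hline
5&(2m+1,2m-1)&V^-&-\frac12&[3^+2^{2k}1^+]&2&2\\
 &(2m+2r+1,2m-1),\ r\ge1&V^-&-r-\frac12&[3^+2^{2k}1^{+,2r+1}]&1&1\\ \hline
7&(2m+2r-1,2m+1),\ r\ge2&V^+&r-\frac12&[3^-2^{2k}1^-1^{+,2r}]&2&2
\end{array}
\]
These are the spectra of \cite[Theorem 4.1]{BT}, with $\pi^e$ and $\pi^o$ listed separately; the exponent $\chi$ of that paper is $-c$. We have corrected two apparent misprints in its arXiv text. In Case 4 the partition forces $a=b=2k+3$, and in Cases 7 and 8 the total is $2$, in agreement with $\pi=\pi^e+\pi^o$.

\subsection{Linked weights}\label{linkedsec}
We take infinitesimal characters of $\so(d)$ and $\fk{sp}(2m)$ up to permutations and all sign changes. For $\xi\in\C^{\lfloor d/2\rfloor}$ and $\gamma\in\C^m$, write $\xi\leftrightarrow\gamma$ if
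\begin{equation}\label{corr}
\begin{aligned}
\xi&=(\gamma,\ \tfrac d2-m-1,\ \tfrac d2-m-2,\dots)&&\text{when } d\ge2m,\\
\gamma&=(\xi,\ m-\tfrac d2,\ m-\tfrac d2-1,\dots)&&\text{when } d<2m.
\end{aligned}
\end{equation}
Infinitesimal characters of $\so(d)$ and $\so(d')$, where $d+d'=2n+1$, are \emph{linked} if they correspond to the same $\gamma$. A $K'$-type $(\alpha\mid\nu)$ is linked if $\alpha+\rho$ and $\nu+\rho$ are linked.

\begin{lemma}\label{numerical}
\begin{enumerate}
\item[(a)] Let $\alpha$ be a highest weight of $Spin(d)$, $d\ge2m$, such that $\alpha+\rho$ is linked through $\gamma$ to an infinitesimal character of $\so(d')$. Then $\alpha_i=0$ for $i>m$, $\gamma=(|\alpha_i|+d/2-i)_{i\le m}$, and $d'\ge2m$.
\item[(b)] Linked $K'$-types exist only for allowed orderings. They are the $(\alpha\mid\nu)$ with $\alpha_i=\nu_i=0$ for $i>m$ and $|\alpha_i|=|\nu_i|-c$ for $i\le m$.
\end{enumerate}
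\end{lemma}

\begin{proof}
The first $m$ coordinates of $\alpha+\rho$ have absolute value at least $d/2-m$. The string in \eqref{corr} must therefore fill the remaining places, which gives the first two claims of (a). If $d'<2m$, then $\gamma$ has a coordinate $m-d'/2$. This is less than $d/2-m$ because $d+d'>4m$, a contradiction.

In (b), one of $p,q$ is at least $2m$, so by (a) both are, and the formulas follow. As $c\notin\Z$, one of $\alpha,\nu$ is not integral. That weight has no zero coordinate, so $\min(p,q)\le2m+1$.
\end{proof}

Sort the linked $K'$-types into \emph{families}, according to whether $\alpha$ is integral and, if one factor of $K'$ is $Spin(2m)$, the sign of the last coordinate for that factor. Call a family \emph{positive} unless this sign is negative. A positive family has the form
\begin{equation}\label{family}
\{\tau_0+(\kappa\mid\kappa):\kappa\in\Z^m,\ \kappa_1\ge\dots\ge\kappa_m\ge0\},\qquad
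\tau_0=(\underbrace{c_1,\dots,c_1}_m\mid\underbrace{c_2,\dots,c_2}_m).
\end{equation}
Here weights are padded with zeros, $c_2-c_1=c$, and the $c_i$ belonging to the larger space is $0$ or $\frac12$.

By the branching rule, a family restricts to $K$ without multiplicity. The restriction is one spectrum if $p=2m$, and two spectra separated by (iii) if $p>2m$. Every spectrum arises in this way. If $p=2m$, the two signs give the same restriction. If $q=2m$, a reflection of $V_2$ interchanges the two signs. \emph{It therefore suffices to treat positive families in Sections 3 and 4.}

\subsection{An involution}
Let $v_{\pm j}\in V_1'$ and $w_{\pm j}\in V_2$ be weight vectors of weights $\pm\ep_j$. We choose the Cartan subalgebras so that $v_{\pm j}\in V_1$ for $j\le(p-1)/2$.

Suppose $p>2m$. Then $\sigma$ preserves the standard Borel subalgebra of $\fk k'$, and it fixes the linked highest weights and the vectors $v_{\pm1},\dots,v_{\pm m}$. So each linked $K'$-type has a unique involution $\ve$ which fixes the highest weight vector and satisfies $\ve T\ve=\sigma(T)$ for $T\in\fk k'$.

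\begin{lemma}\label{parity}
The involution $\ve$ acts on the $K$-type $(\mu\mid\nu)\subset(\alpha\mid\nu)$ by $(-1)^{\sum(\alpha_i-\mu_i)}$. Hence its eigenspaces on a family are the two spectra in that family.
\end{lemma}

\begin{proof}
Let $\fk n^-$ be the negative nilradical of $\so(V_1)$. That of $\so(V_1')$ is spanned by $\fk n^-$ and the $e_0\wedge v_{-j}$, $j\le(p-1)/2$. The $\fk n^-$-coinvariants of $\alpha$ have one line of weight $\mu$ for each constituent $\mu$. By the Poincar\'e--Birkhoff--Witt theorem they are spanned by monomials in the $e_0\wedge v_{-j}$ applied to the highest weight vector. Each factor lowers the sum of the coordinates by one and is odd under $\sigma$.
\end{proof}

\section{Regular Sections}

\begin{prop}\label{sections}
Each spectrum is the $K$-structure of $R(\cO,\psi)$, where $\cO$ is the orbit assigned to it and $\psi$ is a character satisfying \eqref{dpsi}. The number of spectra assigned to $\cO$ is $|A_K(\cO)|$, and every character satisfying \eqref{dpsi} occurs exactly once.
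\end{prop}

\begin{proof}
Fix a positive family \eqref{family}.

\smallskip\noindent\textit{Step 1: an orbit of $K'$.}
The elements of $\fk s'$ with square zero and rank $2m$ are the sums $\sum_{i\le m}x_i\wedge y_i$, where $(x_i)$ and $(y_i)$ are bases of isotropic $m$-planes in $V_1'$ and $V_2$. Let $\cO'$ be the $K'$-orbit of $e'=\sum_{i\le m}v_{-i}\wedge w_{-i}$. By Witt's theorem it contains all these elements if $\min(p,q)=2m+1$. If $\min(p,q)=2m$ there is one further orbit $\cO''$, coming from the other class of maximal isotropic subspaces.

Let $L_1,L_2$ be the $m$-planes of $e'$, and let $P\subset K'$ be the parabolic subgroup stabilizing both. It contains the negative Borel subgroup and $C'=C_{K'}(e')$. The weight $\tau_0$ is a character of $P$. Put $\psi'=\tau_0^{-1}|_{C'}$. The traces on $L_1$ and $L_2$ are opposite on the Lie algebra of $C'$, so
\begin{equation}\label{dpsiprime}
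d\psi'=c_1\tr|_{L_1}+c_2\tr|_{L_2}=c\,\tr|_{L_2}.
\end{equation}

The space $P/C'\cong GL(m)$ is the set of tensors of rank $m$ in $L_1\otimes L_2$. By the Peter--Weyl theorem, $\C[P/C']$ is the sum of the irreducible $P$-modules with highest weights $(\kappa\mid\kappa)$, one for each weakly decreasing $\kappa\in\Z^m$. Induce in stages and apply the Borel--Weil theorem. Then $R(\cO',\psi')$ is the sum of those $\tau_0+(\kappa\mid\kappa)$ which are dominant, that is, those with $\kappa_m\ge0$. This is the family \eqref{family}.

\smallskip\noindent\textit{Step 2: projection to $\fk s$.}
Let $\widetilde\cO=\{x\in\cO':xe_0\ne0\}$. The complement consists of the elements whose first $m$-plane lies in $V_1$. Isotropic $m$-planes in $\C^d$ form a variety of dimension $m(d-m)-m(m+1)/2$ when $d\ge2m$. So the complement is empty or has codimension $m\ge2$.

After a change of bases, an element of $\widetilde\cO$ can be written
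\[
x=e+e_0\wedge y_1,\qquad e=\sum_{i\le m}u_i\wedge y_i\in\fk s,
\]
where the $u_i\in V_1$ are independent and have Gram matrix $\operatorname{diag}(-1,0,\dots,0)$. By Witt's theorem $\widetilde\cO$ lies in one orbit of $O(V_1)\times O(V_2)$. Being connected and $K$-stable, it is a single $K$-orbit.

The term $u_1\wedge y_1$ gives a Jordan block of size $3$ with both ends in $V_2$. Each other term gives two blocks of size $2$. So the image $\cO$ of $\widetilde\cO$ under the projection $\pr:\fk s'\to\fk s$ is the real form of \S\ref{orbits}. Also $eV_1$ is the span of the $y_i$; when $q=2m$, its class distinguishes $I$ from $II$.

The equation $x^2=0$ determines $y_1\otimes y_1$ from $e$, so the only possible preimages of $e$ are $x$ and $\sigma x$. Now $\sigma$ preserves $\cO'$ exactly when $p>2m$. Hence $\widetilde\cO\to\cO$ is an isomorphism if $p=2m$, and is the quotient by the free action of $\sigma$ if $p>2m$.

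\smallskip\noindent\textit{Step 3: sections.}
Let $\mathcal L$ be the line bundle on $\cO'$ defined by $\psi'$. As $\cO'$ is smooth, the codimension estimate gives
\[
\Gamma(\widetilde\cO,\mathcal L)=R(\cO',\psi').
\]
If $p=2m$, this is the required $R(\cO,\psi)$.

Let $p>2m$. The automorphism $\sigma$ of $K'$ fixes $K$ pointwise and preserves $P$, $C'$ and $\tau_0$. It therefore acts on $\mathcal L$, commuting with $K$. The two eigenspaces of $f\mapsto f\circ\sigma$ are the sections of the two $K$-equivariant line bundles on $\cO$ obtained by descent. Call them $R(\cO,\psi_\pm)$.

For $g\in P$, the element $g^{-1}\sigma(g)$ acts trivially on $L_1$ and $L_2$ and is killed by $\tau_0$. So $f\circ\sigma$ and $f$ agree on $P$. A highest weight vector is determined by its restriction to $P$, so $f\mapsto f\circ\sigma$ is the involution $\ve$. By Lemma~\ref{parity}, the $R(\cO,\psi_\pm)$ are the two spectra. In all cases \eqref{dpsiprime} gives \eqref{dpsi}.

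\smallskip\noindent\textit{Step 4: component groups.}
The groups $K$ and $K'$ are simply connected. Thus $A_K(\cO)=\pi_1(\cO)$, and by the codimension estimate
\[
\pi_1(\widetilde\cO)=\pi_1(\cO')=\pi_0(C')=\operatorname{coker}\bigl(\pi_1(P)\to\pi_1(GL(m))=\Z\bigr).
\]
Cocharacters of a Spin group are integer vectors with even sum. Up to sign, the last map adds the first $m$ coordinates from each factor. Its image is $2\Z$ if both factors have rank $m$, and $\Z$ otherwise.

So $|\pi_1(\widetilde\cO)|$ is the number of choices in (i), while the degree of $\widetilde\cO\to\cO$ is the number of choices in (iii). Hence $|A_K(\cO)|$ spectra are assigned to $\cO$. They give distinct characters, and at most $|A_K(\cO)|$ characters of $C_K(e)$ can have the same differential.
\end{proof}

\section{Representations}

Let $J'\subset U(\fk g')$ be the maximal ideal with infinitesimal character
\[
\lambda'=(m,\dots,1;\ n-m-\tfrac12,\dots,\tfrac12),
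\]
and put $A'=U(\fk g')/J'$. The construction of Loke and Savin, summarized in \cite[\S4]{BT}, reads as follows in our notation.

\begin{theorem}[\cite{LS}]\label{LS}
For an allowed ordering, each family is the $K'$-spectrum, with multiplicity one, of an irreducible unitary $(\fk g',K')$-module $X'$. Its annihilator is $J'$, and the variety of $J'$ is the closure of the orbit $[2^{2m}\,1^{2n+1-4m}]$.
\end{theorem}

\subsection{Infinitesimal characters}
Put $H=Sp(2m,\C)$, with Lie algebra $\fk h$. For a quadratic space $Y$ of dimension $d$, let $\cW_Y$ be the Weyl algebra of $Y\otimes\C^{2m}$. It contains commuting images $\mathcal S_Y$ of $U(\so(Y))$ and $\mathcal H_Y$ of $U(\fk h)$. We use three classical facts.
\begin{enumerate}
\item[(W1)] $\cW_Y^H=\mathcal S_Y$ and $\cW_Y^{O(Y)}=\mathcal H_Y$. If $d>2m$, then $\cW_Y^{SO(Y)}=\mathcal H_Y$ too. If $d=2m$, then $\cW_Y^{SO(Y)}$ is generated by $\mathcal H_Y$ and the image of the central Pfaffian element of $U(\so(Y))$. These are the first fundamental theorems applied to symbols \cite{H}; for $d=2m$ the Pfaffian has the determinant as its symbol.
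\item[(W2)] A character of $\mathcal S_Y^{O(Y)}=\mathcal H_Y^H$ defines infinitesimal characters $\xi$ of $\so(Y)$ and $\gamma$ of $\fk h$, and these satisfy $\xi\leftrightarrow\gamma$ \cite{P}.
\item[(W3)] If $d>4m$, then $\cW_Y$ is a free right $U(\fk h)$-module with a basis containing $1$. This is separation of variables \cite[\S5.6]{GW}, again applied to symbols.
\end{enumerate}

Take $\cW=\cW_{V'}$. By (W1), $\cW^H/(\cW\fk h)^H$ is a quotient algebra of $U(\fk g')$, and by (W3) it is not zero. The center of $U(\fk h)$ maps into it through the character $\gamma=(m,\dots,1)$ of the trivial representation. By (W2) the algebra has infinitesimal character $\lambda'$. Since $J'$ contains every proper ideal with that infinitesimal character, we obtain an $O(V')$-equivariant surjection
\begin{equation}\label{surj}
\cW^H/(\cW\fk h)^H\longrightarrow A'.
\end{equation}

\begin{lemma}\label{seesaw}
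Let $V'=Y_1\oplus Y_2$ be an orthogonal decomposition. Let $B_i\subset A'$ be the image of $U(\so(Y_i))$, and $Z_i$ the image of its center.
\begin{enumerate}
\item[(a)] $B_1^{O(Y_1)}=B_2^{O(Y_2)}$, and the two infinitesimal characters defined by any character of this algebra are linked.
\item[(b)] $(A')^{O(Y_2)}=B_1$. If $\dim Y_2\ge2m$, then $(A')^{SO(Y_2)}=B_1Z_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cW=\cW_{Y_1}\otimes\cW_{Y_2}$. If $\omega_i$ denotes the map $U(\fk h)\to\cW_{Y_i}$, then $\fk h$ maps to $\cW$ by $\omega_1+\omega_2$. Writing $u\mapsto\check u$ for the antipode, we get
\begin{equation}\label{move}
w\,\omega_2(u)\equiv w\,\omega_1(\check u)\pmod{\cW\fk h},\qquad w\in\cW,\ u\in U(\fk h).
\end{equation}
The antipode fixes the center of $U(\fk h)$, so (a) follows from \eqref{move} and (W2).

For (b), use \eqref{surj} to lift an invariant to
\[
\cW^{H\times O(Y_2)}\subset\cW_{Y_1}\otimes\mathcal H_{Y_2}.
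\]
By \eqref{move} the lift is congruent to an element of $\cW_{Y_1}$. Averaging over $H$, we may take this element in $\cW_{Y_1}^H=\mathcal S_{Y_1}$. For $SO(Y_2)$ the argument is the same, except that by (W1) powers of the Pfaffian of $\so(Y_2)$ may be carried along. They are $H$-invariant and map into $Z_2$.
\end{proof}

Write $A'=A\oplus A_1$ for the decomposition into even and odd parts under $\sigma$.

\begin{lemma}\label{even}
$A=U(\fk g)/J$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{seesaw} to $Y_1=V$ and $Y_2=\C e_0$. By (b), $A$ is the image of $U(\fk g)$. By (a), $U(\fk g)^{O(V)}$ maps to scalars, with $\gamma=(m-\frac12,\dots,\frac12)$; by \eqref{corr} these scalars are given by $\lambda$. The Pfaffian of $\fk g$ maps to zero, because it changes sign under a reflection while $\cW_V^{SO(V)}=\cW_V^{O(V)}$. Thus $A$ has infinitesimal character $\lambda$, and the image $I$ of $J$ contains every proper ideal of $A$.

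Suppose $I\ne0$. As $A'$ is simple, $A'IA'=A'$, and the even part of this equation is $I+A_1IA_1=A$. So the ideal $A_1IA_1$ equals $A$. But then
\[
A=A_1AA_1=A_1A_1\,I\,A_1A_1\subset I,
\]
a contradiction.
\end{proof}

\subsection{Restriction}
Let $X'$ be the module of Theorem~\ref{LS} for a positive family.

\begin{prop}\label{restrict}
If $p=2m$, then $X'$ is irreducible under $\fk g$. If $p>2m$, the two eigenspaces of $\ve$ are irreducible $\fk g$-submodules. Hence every spectrum is the $K$-structure of a unitary member of $\Pi$.
\end{prop}

\begin{proof}
For any $A$-submodule $M\subset X'$, both $M+A_1M$ and $M\cap A_1M$ are $A'$-stable. So if $M$ is proper and nonzero, then
\begin{equation}\label{clifford}
X'=M\oplus A_1M.
\end{equation}
The map equal to $1$ on $M$ and $-1$ on $A_1M$ then identifies $X'$ with its twist by $\sigma$. This is impossible for $p=2m$, since $\sigma$ reverses the sign of $\alpha_m$.

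Let $p>2m$. We claim that $\ve T\ve=\sigma(T)$ on $X'$ for $T\in\fk s'$. Take two $K'$-types $\tau,\tau'$ of $X'$, and let $x_\tau$ be a highest weight vector of $\tau$. The formulas
\[
T\otimes x\mapsto Tx,\qquad T\otimes x\mapsto\ve\,\sigma(T)\,\ve x,
\]
followed by projection to $\tau'$, define two $K'$-maps $\fk s'\otimes\tau\to\tau'$. Since $\fk s'\otimes x_\tau$ generates $\fk s'\otimes\tau$ under the negative nilradical, it suffices to compare them on $T\otimes x_\tau$ with $T$ of weight $\tau'-\tau$.

By \eqref{family} this weight has the form $(\kappa\mid\kappa)$ with $\kappa\in\Z^m$. Zero is not a weight of $\fk s'$, because $p$ or $q$ is even. So $T$ is a multiple of $v_i\wedge w_i$ for some $1\le|i|\le m$, and is fixed by $\sigma$. As $\ve$ fixes the highest weight vectors of $\tau$ and $\tau'$, the two maps agree. This proves the claim.

The eigenspaces of $\ve$ are therefore stable under $A$, and $A_1$ maps each into the other. By \eqref{clifford}, a nonzero $A$-submodule of an eigenspace is the whole eigenspace.

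The modules so obtained have annihilator $J$ by Lemma~\ref{even}. They inherit the invariant inner product of $X'$, and their $K$-types are given by \S\ref{linkedsec} and Lemma~\ref{parity}.
\end{proof}

\subsection{Matching with the orbits}\label{match}
We use \cite[Theorem 8.4]{V}: if the annihilator of an irreducible Harish-Chandra module has as its variety the closure of an orbit $\mathbb O$, then the associated variety of the module is a union of closures of real forms of $\mathbb O$, each of dimension $\frac12\dim\mathbb O$.

The associated variety of $X'$ is $\overline{\cO'}$. Indeed, the only other possible component is $\overline{\cO''}$. On it some $m\times m$ minor $f$ is a nonzero highest weight vector, whose weight has last coordinate $-1$ on the factor $Spin(2m)$. If $\overline{\cO''}$ were a component, $\gr X'$ would have a nonzero $K'$-equivariant torsion-free quotient over $\C[\overline{\cO''}]$. Multiplying a highest weight vector by a large power of $f$ would give a $K'$-type outside the positive family.

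Since $e_0$ is not isotropic, the cone $\overline{\cO'}$ meets $\ker\pr=e_0\wedge V_2$ only in $0$. So $\pr$ is finite on it. Hence $\gr X'$ is finitely generated over $S(\fk g)$, with support $\pr(\overline{\cO'})=\overline\cO$. The irreducible summands of $X'$ have the same annihilator, so their associated varieties have the same dimension. Each is therefore $\overline\cO$.

Together with Propositions~\ref{sections} and~\ref{restrict}, this proves parts (2) and (3) of Theorem~\ref{main} for the modules constructed.

\section{Counting representations}

It remains to show that $\Pi$ has no other members. Let $X\in\Pi$, and assume $a\ge b$, so that $a\ge2m$. Consider the decomposition
\begin{equation}\label{split}
Y_1=V^-\oplus\C e_0,\qquad Y_2=V^+.
\end{equation}
The algebra $B_2^{O(Y_2)}$ acts by a character on any $Spin(V^+)$-type of $X$. Lemmas~\ref{seesaw}(a) and~\ref{numerical}(a) give $b+1\ge2m$. So from now on
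\[
a\ge b\ge2m-1\ge3.
\]

\begin{prop}\label{unique}
Two members of $\Pi$ with a common $K$-type are isomorphic.
\end{prop}

\begin{proof}
By Lemma~\ref{seesaw}(b) applied to \eqref{split},
\[
A^K=B_1^{SO(V^-)\times\langle\sigma\rangle}Z_2.
\]
The algebra $U(\so(b+1))^{SO(b)}$ is generated by the centers of $U(\so(b+1))$ and $U(\so(b))$ \cite{Kn}. Its $\sigma$-invariants are thus generated by $U(\so(b+1))^{O(b+1)}$ and the center of $U(\so(b))$. By Lemma~\ref{seesaw}(a), the former maps into $Z_2$. Hence $A^K$ is the image of the center of $U(\fk k)$.

It follows that $U(\fk g)^K$ acts on $\Hom_K(\tau,X)$ by scalars which depend only on $\tau$. By a theorem of Harish-Chandra \cite[\S3.5]{W}, this $U(\fk g)^K$-module, when nonzero, is irreducible and determines $X$.
\end{proof}

\begin{prop}\label{complete}
Every $K$-type of $X$ lies in a spectrum.
\end{prop}

\begin{proof}
Let $\tau$ be a $K$-type of $X$. As $\tau$ is genuine and $a\equiv b\pmod2$, the first coordinates of the infinitesimal characters of its two factors differ by an element of $\Z+\frac12$. Choose the ordering so that the larger one belongs to $V_2$, and write $\tau=(\mu\mid\nu)$. This means that
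\begin{equation}\label{top}
\nu_1-c-\mu_1\in\Z_{\ge0}.
\end{equation}
Put $s=\nu_1+q/2-1$, the first coordinate of $\nu+\rho$.

Since $A$ is a direct summand of $A'$ as a bimodule, $X$ embeds in $A'\otimes_AX$. In this $\fk g'$-module, let a copy of $\mu$ inside $\tau$ generate an $\so(V_1')$-module, and take an irreducible quotient $M$. Then $M$ is a Harish-Chandra module for the rank one group $Spin(p-1,1)$, and it contains $\mu$. Let $\eta$ be its infinitesimal character.

The center of $U(\so(V_2))$ acts on the generated module by $\nu+\rho$. By Lemma~\ref{seesaw}(a), $\eta$ is linked to $\nu+\rho$, say through $\gamma$. Now $s$ is a coordinate of $\gamma$, by Lemma~\ref{numerical}(a) if $q\ge2m$ and by \eqref{corr} otherwise. As $p\ge2m$, it is also a coordinate of $\eta$, up to sign.

By the subquotient theorem \cite[\S3.5]{W}, $M$ is a subquotient of a principal series. Hence
\[
\eta=(t,\ \beta+\rho),
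\]
where $t\in\C$ and $\beta$ is a highest weight of $Spin(p-2)$ occurring in $\mu$. The coordinates of $\beta+\rho$ have absolute value at most $\mu_1+p/2-2$, and this is less than $s$ by \eqref{top}. So $t=\pm s$, that is,
\[
\eta=\alpha+\rho,\qquad\alpha=(\nu_1-c,\ \beta).
\]
By \eqref{top} and the branching rule for $\beta\subset\mu$, the weight $\alpha$ is a highest weight of $Spin(p)$ whose restriction contains $\mu$. Thus $(\alpha\mid\nu)$ is a linked $K'$-type containing $\tau$. By Lemma~\ref{numerical}(b) the ordering is allowed, and by \S\ref{linkedsec}, $\tau$ lies in a spectrum.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
By Propositions~\ref{complete} and~\ref{restrict}, each $X\in\Pi$ shares a $K$-type with one of the modules constructed in Section 4. By Proposition~\ref{unique} it is that module. The spectra are disjoint, so (1) follows. Parts (2) and (3) now hold for all of $\Pi$ by \S\ref{match}, and (4) is the enumeration in \S\ref{orbits}.
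\end{proof}

\begin{remark}
The list also contains every irreducible genuine module with infinitesimal character $\lambda$ that is associated to a real form of $\cO_c$. The annihilator of such a module is contained in $J$, and both ideals have variety $\overline{\cO_c}$, by \S\ref{match} and \cite[Theorem 8.4]{V}. A proper inclusion of primitive ideals strictly lowers the dimension of the variety \cite{BoK}, so the annihilator is $J$.
\end{remark}

\end{document}
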